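\documentclass[twocolumn,english,aps,prl]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{babel}
\begin{document}

\title{Resonant Bose gases in two dimensions: exact bounds on the chemical potential and the instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact constraints on the upper branch of a 2D Bose gas with contact interactions. They hold
at any scattering length $a$, for any number of atoms and any cutoff, and include scattering among
arbitrarily many atoms. First, we bound the contact from below by the condensate fraction times the
square of the chemical potential. It follows that the chemical potential of a cold condensate stays
above an explicit increasing function of $a$, and that no such condensate can reach resonance: by an
explicit finite scattering length it must be depleted or driven out of equilibrium. Second, we obtain
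a dispersion relation in $\ln a$ for the complex energy, with a positive spectral weight whose total is
universal. It implies that the decay rate per atom at density $n$ obeys
$\int\Gamma\,d\ln a\le 2\pi^2\hbar n/m$, with an optimal constant, and that the energy can fall with
$a$ only as far as the decay in the same interval permits. A breakdown of the condensed gas, predicted
by Mashayekhi \emph{et al.} within a three-atom truncation, is therefore unavoidable. The route they
found to it, a deep and nearly lossless drop of the chemical potential, is excluded.
\end{abstract}

\maketitle

Cold atoms offer direct access to the thermodynamics of Bose gases confined to a plane. Experiments have
measured the equation of state at strong coupling~\cite{Ha13} as well as the contact, which quantifies
short distance pair correlations~\cite{Zou21}. By combining confinement with a Feshbach resonance, one
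can also make the 2D scattering length $a$ much larger than the range of the forces~\cite{Petrov01}.
The atoms then support a shallow dimer, and the atomic gas is a metastable upper branch. This Letter
addresses what can be said exactly about that branch when $a$ grows toward the distance between atoms.

The problem is universal, since in 2D the dimer energy also fixes the energies of trimers and larger
clusters~\cite{Bruch79,Hammer04}. These same clusters make it difficult. Their binding energy grows
exponentially with the number of atoms~\cite{Hammer04,Frank26}, so the gas lies far above the ground
state and the variational principle does not apply to it.

Controlled results concern either small $na^2$, where $n$ is the density, or repulsive forces. The
expansion in $1/\ln(na^2)$ begun by Schick and Popov~\cite{Schick71,Popov72} has been carried one order
beyond Bogoliubov theory~\cite{Mora09,Pastukhov19}. For repulsive potentials it is proved through
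Bogoliubov order~\cite{Fournais24}, and is complemented by Monte Carlo and renormalization group
studies~\cite{Astra09,Rabahi26}. Three-body corrections in the dilute gas were recently expressed
through a scattering area~\cite{Liang26}. Closer to resonance one has had to rely on
approximations~\cite{Pricoupenko07,Mashayekhi13}. Mashayekhi \emph{et al.}~\cite{Mashayekhi13} summed
the processes with at most three excited atoms. In units of $\hbar^2n/m$, their chemical potential
peaks at $1.45$ for $na^2=6.04\times10^{-4}$, where $91\%$ of the atoms are condensed. Three-body
attraction then pulls it down to $0.601$, and the gas becomes unstable at $na^2=3.26\times10^{-3}$.
They found recombination to be negligible throughout. An energy maximum has also been predicted on the
upper branch of Fermi gases~\cite{Shenoy11}.

Here we remove the truncation and obtain two results. The first is an inequality that limits the
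combined effect of three-body and all higher correlations in terms of the condensate depletion. It
places a rising floor under the chemical potential, and it forces a well condensed branch to end at
finite $na^2$. The second is a dispersion relation in $\ln a$ which remains valid when the gas decays.
It bounds the total strength of the instability and shows that a falling energy requires losses of
comparable size. To our knowledge, these are the first nonperturbative bounds on the chemical potential
and the decay rate of this branch.

We use the contact Hamiltonian of Ref.~\cite{Mashayekhi13}, with the cutoff supplied by a periodic square
lattice of spacing $r_0$ and area $S$. Setting $\hbar=m=1$,
\begin{equation}
H=\sum_{\bf k}\epsilon_{\bf k}b^\dagger_{\bf k}b_{\bf k}+UD,\qquad
D=\frac12\int\psi^\dagger\psi^\dagger\psi\psi .
\label{H}
\end{equation}
Here $\epsilon_{\bf k}=(2-\cos k_xr_0-\cos k_yr_0)/r_0^2$,
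$\psi({\bf r})=S^{-1/2}\sum_{\bf k}e^{i{\bf k\cdot r}}b_{\bf k}$, and $\int=r_0^2\sum_{\bf r}$. The
scattering length is defined by $U=-4\pi/\ln(\Lambda a^2)$ with $\Lambda=32/r_0^2$. For $a\gg r_0$ the
dimer binding energy is $1/a^2$, as in Ref.~\cite{Mashayekhi13}. For $N\ge2$ atoms we write
$n=(N-1)/S$, $\lambda=\ln(na^2)$ and $\lambda_0=\ln(n/\Lambda)$, so that
\begin{equation}
U=\frac{4\pi}{\lambda_0-\lambda},\qquad \partial_\lambda H=\frac{U^2}{4\pi}D .
\label{U}
\end{equation}
All operators are finite matrices. The constants in our bounds do not depend on $N$, $S$ or $\Lambda$,
so the bounds carry over to the thermodynamic and zero-range limits.

To any $N$-atom state, pure or mixed, we assign a dimensionless energy, contact and enthalpy,
\begin{equation}
f=\frac{\langle H\rangle}{Nn},\qquad c=\frac{\langle\partial_\lambda H\rangle}{Nn},\qquad h=2f+c .
\label{fch}
\end{equation}
The last name comes from Tan's pressure relation~\cite{Tan08,Werner12}. Dilating the box and the lattice
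together at fixed $a$ gives $-S\partial_SH=H+\partial_\lambda H$. The pressure therefore obeys
$PS=Nn(f+c)$, and $nh$ is the enthalpy per atom. With $N_0=\langle b_0^\dagger b_0\rangle>0$, the
condensate fraction and the chemical potential of the condensed atoms~\cite{Hugenholtz59} are
\begin{equation}
\nu=\frac{N_0}{N},\qquad \mu=ng=\frac{\langle b_0^\dagger[b_0,H]\rangle}{N_0}.
\label{mu}
\end{equation}
In general $\mu$ is complex, with $2\,{\rm Im}\,\mu=d\ln N_0/dt$. We call a state \emph{cold} if it
satisfies the zero temperature equilibrium condition $g=h$. On a universal equilibrium branch the energy
density is $n^2f(\lambda)$ and $c=f'$, where a prime denotes $d/d\lambda$. The condition then reads
$\mu=\partial(n^2f)/\partial n$.

As a benchmark, we first recall Popov's equation of state~\cite{Popov72}, which is built on two-body
scattering. With $\ell=-\ln(\mu a^2)-1$, it is $P=\mu^2(\ell+\frac12)/8\pi$, or
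\begin{equation}
na^2=\frac{\ell e^{-\ell-1}}{4\pi},\qquad f=f_P(\ell)\equiv\frac{\pi(2\ell-1)}{\ell^2},
\label{Popov}
\end{equation}
with $g=4\pi/\ell$ and $c=g^2/8\pi$. The dilute limit is $\ell\gg1$. Taken literally, this branch ends
at $\ell=1$, where $na^2\simeq0.011$, and $f$ becomes complex. The approximation is uncontrolled there,
but Eq.~(\ref{Popov}) will turn out to be the extremal case of both our results.

We now turn to the full problem. \emph{Every state obeys}
\begin{equation}
8\pi c\ \ge\ \nu\,|g|^2 .
\label{contact}
\end{equation}
To prove this, we use $\epsilon_0=0$ to write
\begin{equation}
N_0\mu=\frac{U}{\sqrt S}\int\big\langle(\psi b_0)^\dagger\,\psi\psi\big\rangle .
\end{equation}
We have $\int\langle b_0^\dagger\psi^\dagger\psi b_0\rangle=(N-1)N_0$ and
$\int\langle\psi^\dagger\psi^\dagger\psi\psi\rangle=2\langle D\rangle$. The Cauchy--Schwarz inequality
and Eq.~(\ref{U}) then give
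\begin{equation}
N_0^2|\mu|^2\le 2nN_0U^2\langle D\rangle=8\pi n^2NN_0\,c,
\end{equation}
which is Eq.~(\ref{contact}). Equality holds when all atoms are condensed.

On a cold universal branch, $dP/d\mu=n$ turns Eq.~(\ref{contact}) into
\begin{equation}
-\frac{d}{d\ln\mu}\left(\frac{8\pi P}{\mu^2}\right)=\frac{8\pi c}{g^2}\ \ge\ \nu .
\label{running}
\end{equation}
The left side equals $1$ in the two-body theory. Thus three-body and higher correlations, whatever their
strength, can lower it by no more than the depleted fraction. In a $91\%$ condensed gas the reduction
is at most $9\%$. As a check, the expansion of Mora and Castin~\cite{Mora09},
\begin{equation}
P=\frac{\mu^2}{8\pi}\Big(\ell+\frac12+\frac{8I}{\pi\ell}+\dots\Big),\qquad I\simeq1.0005,
\label{MC}
\end{equation}
gives $1-2.55/\ell^2$ for the left side, while $\nu\simeq1-1/\ell$.

To find out how far the gas can be followed, let $\lambda$ increase with time from a value
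$\lambda_1>\lambda_0$, at any rate. The initial state is arbitrary, except that its energy $f_1$ is
positive. Since $d\langle H\rangle/dt=\dot\lambda\langle\partial_\lambda H\rangle$, we have $f'=c$ along
the ramp. The same relation holds along a branch of stationary states. Equation~(\ref{contact}) becomes
\begin{equation}
8\pi f'\ge Q\,(2f+f')^2,\qquad Q=\nu\,\frac{|g|^2}{h^2}.
\label{ODE}
\end{equation}
For a cold gas, $Q$ is simply the condensate fraction. We keep the factor $|g|^2/h^2$ so that
Eq.~(\ref{ODE}) stays exact when the gas heats up or forms molecules.

Because $f'\ge0$, the energy remains positive. Bounding $(2f+f')^2$ from below by $8ff'$, by $hf'$ and
by $4f^2$ in turn, we obtain
\begin{equation}
Qf\le\pi,\qquad Qh\le8\pi,\qquad \int_{\lambda_1}^{\lambda}Q(s)\,ds<\frac{2\pi}{f_1}.
\label{ceil}
\end{equation}
The last bound follows by integrating $(2\pi/f)'\le-Q$. The first two are universal ceilings on the
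energy and the chemical potential of a cold condensate. The third shows that $Q$ cannot stay bounded
away from zero as $a\to\infty$.

This can be made sharper. \emph{Suppose that $Q\ge Q_0>0$ between $\lambda_1$ and $\lambda$, and define
$\ell_1\ge1$ by $f_P(\ell_1)=Q_0f_1$. Then}
\begin{equation}
\frac{a^2}{a_1^2}\le\frac{e^{\ell_1-1}}{\ell_1},\qquad
h(\lambda)\ge\frac{4\pi}{Q_0\,\bar\ell(\lambda)},
\label{end}
\end{equation}
\emph{where $a_1$ is the initial scattering length and $\bar\ell\ge1$ is the decreasing function defined
by $\bar\ell-\ln\bar\ell=\ell_1-\ln\ell_1-(\lambda-\lambda_1)$.}

Indeed, $F=Q_0f$ obeys $8\pi F'\ge(2F+F')^2$. It is therefore strictly increasing and at most $\pi$, and
we may write $F=f_P(\ell)$ with $\ell>1$ except possibly at the final point. The roots of
$(2F+y)^2=8\pi y$ are $y=2\pi/\ell^2$ and $y=2\pi(2\ell-1)^2/\ell^2$. Hence $F'\ge2\pi/\ell^2$ and
$Q_0h=2F+F'\ge4\pi/\ell$. With $df_P/d\ell=-2\pi(\ell-1)/\ell^3$, the bound on $F'$ reads
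\begin{equation}
(\ell-\ln\ell)'\le-1 .
\end{equation}
Integrating and using $\ell-\ln\ell\ge1$ gives the first part of Eq.~(\ref{end}). It also gives
$\ell\le\bar\ell$, and hence the second part. For $Q_0=1$ both parts are saturated by
Eq.~(\ref{Popov}).

No protocol can therefore carry a cold gas with $\nu\ge Q_0$ beyond the scattering length in
Eq.~(\ref{end}). The only input is the energy at one point, which may be chosen in the dilute regime.
For illustration, Eq.~(\ref{MC}) gives $f\simeq0.94$, $c\simeq0.15$ and $g\simeq2.0$ at
$na^2=6.04\times10^{-4}$~\cite{numbers}. With this input, a cold gas cannot remain three quarters
condensed beyond $na^2\approx0.1$, or half condensed beyond $na^2\approx7$. Whatever its condensate
fraction, it has $g\ge2f_1\approx1.9$ for as long as it stays cold.

We can also test the solution of Ref.~\cite{Mashayekhi13} without using Eq.~(\ref{MC}). Integrating
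$g=2f+f'$ from zero density gives
\begin{equation}
c(\lambda)=2\int_{-\infty}^{\lambda}e^{2(s-\lambda)}\,[g(\lambda)-g(s)]\,ds .
\label{memory}
\end{equation}
Thus $g$ can never fall below a weighted average of its earlier values, and by Eq.~(\ref{contact}) it
must exceed that average by $\nu g^2/8\pi$. A curve that descends from $1.45$ to $0.601$ as in
Ref.~\cite{Mashayekhi13} ends with a negative contact~\cite{negative}. It cannot be the equation of state
of an equilibrium branch.

This argument leaves one possibility open. The upper branch decays, and the real part of a complex energy
need not obey $f'=c$. To treat this case, we define the complex energy from the survival amplitude of the
ideal condensate $|\Phi\rangle\propto(b_0^\dagger)^N|0\rangle$,
\begin{equation}
A(\lambda)=\langle\Phi|e^{-iHt}|\Phi\rangle=e^{-iM\phi(\lambda)},\qquad M=Nnt .
\label{A}
\end{equation}
The exponent is the sum of all connected diagrams over a time $t>0$. Once transients have died out,
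$n\phi$ is the complex energy per atom that diagrammatic theories approximate, and $\phi$ takes the
place of $f$. We write
\begin{equation}
u=-{\rm Im}\,\phi\ge0,\qquad \Gamma=-\frac{\ln|A|^2}{Nt}=2nu,
\end{equation}
so that $\Gamma$ is the decay rate per atom. What follows holds for every $t$ and does not assume that
the decay is exponential.

Our second result concerns $\phi$ in the half-plane ${\rm Im}\,\lambda<0$, with values on the real axis
understood as limits from below. \emph{For all $N$, $S$, $\Lambda$ and $t$, there is a positive measure
$\rho$ on ${\rm Im}\,z\le0$ such that}
\begin{equation}
\phi'(\lambda)=\int\frac{\rho(dz)}{(\lambda-z)(\lambda-\bar z)},\qquad \int\rho(dz)=2\pi .
\label{disp}
\end{equation}
\emph{It consists of the density $u/\pi$ on the real axis, a weight $2y_j/M$ at each zero
$z_j=x_j-iy_j$ of $A$ with $y_j>0$, and a weight $\kappa\ge0$ at the cutoff point $\lambda_0$.}
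Dispersion relations in a coupling constant are familiar from the anharmonic oscillator~\cite{Simon70},
and our proof follows the logic of the Bode--Fano bounds for passive systems~\cite{Fano50,Bernland11}.
What is special in 2D is that $U$ vanishes as $1/\lambda$ in every direction of the complex plane. The
total weight is then fixed by first order perturbation theory.

For ${\rm Im}\,\lambda<0$, Eq.~(\ref{U}) gives ${\rm Im}\,U<0$. The evolving state obeys
$d\|\Psi\|^2/dt=2\,{\rm Im}\,U\,\langle\Psi|D|\Psi\rangle\le0$, so $|A|\le1$. Since $A$ is entire in $U$,
it is analytic in $\lambda$ everywhere except at $\lambda_0$, including at infinity. The state $\Phi$
has no kinetic energy and $\langle\Phi|D|\Phi\rangle=Nn/2$. Therefore
\begin{equation}
A(\lambda)=1+\frac{2\pi iM}{\lambda}+O(\lambda^{-2}).
\label{large}
\end{equation}
We now use the canonical factorization theorem~\cite{Garnett}. A nonzero bounded analytic function in a
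half-plane is the product of a constant phase, a Blaschke product over its zeros, an outer factor fixed
by its boundary modulus, and a singular factor. The logarithm of the boundary modulus is locally
integrable. The singular factor is generated by a positive measure supported on the boundary points
across which the function cannot be continued.

In our case the only such point is $\lambda_0$. By Eq.~(\ref{large}), $u(s)=O(s^{-2})$ at large real $s$,
so $u$ is integrable. The zeros, counted with multiplicity, lie in a bounded set, so the Blaschke
condition reads $\sum_jy_j<\infty$. The factorization takes the form
\begin{eqnarray}
A(\lambda)&=&e^{-iM\chi(\lambda)}\prod_j\frac{\lambda-z_j}{\lambda-\bar z_j},\nonumber\\
\chi(\lambda)&=&\frac{\kappa}{\lambda_0-\lambda}+\frac1\pi\int\frac{u(s)\,ds}{s-\lambda},
\label{factor}
\end{eqnarray}
where $A(\infty)=1$ has fixed the phase. The logarithmic derivative of Eq.~(\ref{factor}) is the first
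part of Eq.~(\ref{disp}). Comparing the $1/\lambda$ terms of Eqs.~(\ref{large}) and (\ref{factor}) as
$\lambda\to-i\infty$ gives
\begin{equation}
\kappa+\frac1\pi\int u(s)\,ds+\frac2M\sum_jy_j=2\pi,
\label{sum}
\end{equation}
which is the second part.

Equation~(\ref{disp}) has three consequences. First, every term in Eq.~(\ref{sum}) is nonnegative.
Restoring units, we find at fixed density
\begin{equation}
\int_{-\infty}^{\infty}\Gamma\,d\ln a\ \le\ 2\pi^2\,\frac{\hbar n}{m}.
\label{area}
\end{equation}
This includes pair creation, recombination into dimers and trimers, and collapse into droplets of any
size. The constant is optimal, since two atoms in a large box give equality~\cite{sharp}. The
continuation of Eq.~(\ref{Popov}) past its end point also gives equality. There
$\ell=\theta e^{i\theta}/\sin\theta$ with $0<\theta<\pi$, and
$f_P\,d\lambda=\pi(-2/\ell+3/\ell^2-1/\ell^3)\,d\ell$, so that $\int u\,d\lambda=2\pi^2$. Three-body
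processes can thus move the instability along the $\ln a$ axis, but they cannot raise its integrated
strength above the two-body value.

Second, the energy cannot fall without losses. \emph{For every interval $[\lambda-R,\lambda+R]$ that
excludes $\lambda_0$,}
\begin{equation}
\int_{-R}^{R}\!\sqrt{R^2-x^2}\;{\rm Re}\,\phi'(\lambda+x)\,dx\ge-\!\int_{-R}^{R}\!u(\lambda+x)\,dx .
\label{local}
\end{equation}
To see this, we insert Eq.~(\ref{disp}) on the left. The zeros and the point $\lambda_0$ contribute
nonnegative terms. A real point $z=\lambda+\zeta$ enters with the factor
\begin{equation}
{\rm Re}\int_{-R}^{R}\frac{\sqrt{R^2-x^2}\,dx}{(x-\zeta-i0)^2}
=\pi\,{\rm Re}\frac{|\zeta|}{\sqrt{\zeta^2-R^2}}-\pi .
\end{equation}
This is positive for $|\zeta|>R$ and equals $-\pi$ for $|\zeta|<R$. Multiplying by $u/\pi$ and
integrating proves Eq.~(\ref{local})~\cite{boundary}. The inequality extends the monotonicity implied by
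Tan's adiabatic theorem to a decaying gas, and it involves only the losses inside the interval.

A negative slope of the energy over a range of $\lambda$ of order one therefore requires an imaginary
part of the same order as that slope. If we join the maximum and the end point of
Ref.~\cite{Mashayekhi13} by a straight line, Eq.~(\ref{local}) requires $|{\rm Im}\,\mu|$ to reach about
$0.2\,\hbar^2n/m$~\cite{estimate}. This is a third of the final chemical potential, so the gas would not
be quasi-static.

Third, Eq.~(\ref{disp}) identifies what can cause even a shallow maximum of the chemical potential. When
$\phi$ has reached a universal limit, the complex chemical potential is $n\tilde g$ with
$\tilde g=2\phi+\phi'$. For real $\lambda$, differentiation gives
\begin{equation}
{\rm Re}\,\tilde g'(\lambda)=2\int\frac{|z-\lambda+\frac12|^2-\frac14}{|z-\lambda|^4}\,\rho(dz),
\label{disc}
\end{equation}
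with the finite part taken at $z=\lambda$. The integrand is negative only inside the half-disc with
diameter $[\lambda-1,\lambda]$. The chemical potential can thus decrease only if this half-disc
contains losses or zeros of $A$; a version allowing for small losses is given in~\cite{smooth}. In a
large system, zeros carry weight only where they accumulate into a singularity of the energy, as in the
theory of equilibrium and dynamical phase transitions~\cite{Yang52,Heyl13}. Away from losses and such
singularities, $\mu$ increases with $a$. If $\mu>0$, the compressibility is then positive as well, since
$\partial\mu/\partial n=\tilde g+\tilde g'$. In particular, a decay channel that opens only at larger
$a$, such as a trimer resonance, contributes to Eq.~(\ref{disc}) with a positive sign.

In conclusion, a cold, well condensed 2D Bose gas must break down at a finite scattering length.
Three-body attraction cannot bring this about through a lossless collapse of the chemical potential, and
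the decay rate integrated over $\ln a$ is at most $2\pi^2\hbar n/m$. We have not computed the equation of
state or the precise point of breakdown, nor proved that $\phi$ has a long-time limit. The numerical
illustrations rely on Eq.~(\ref{MC}) or on an interpolation, whereas the inequalities involve no
approximation. Equation~(\ref{contact}) relates three measurable quantities and could be tested directly
in planar gases.

\begin{thebibliography}{99}
\bibitem{numbers}With $J=8I/\pi$, Eq.~(\ref{MC}) gives $4\pi/g=\ell+J/\ell+J/(2\ell^2)$,
$na^2=e^{-\ell-1}/g$ and $c=g^2(1-J/\ell^2)/8\pi$. The quoted point has $\ell\simeq5.70$. For
$Q_0=3/4$ and $1/2$, one finds $\ell_1\simeq8.4$ and $12.9$ in Eq.~(\ref{end}).
\bibitem{negative}The curve ends at $\lambda=-5.73$. It exceeds its final value $0.601$ on the whole
interval from $s=-15$, where it is close to the dilute result $g\approx0.8$, to the end point. The region
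$s<-15$ contributes less than $0.601\,e^{-18.5}<10^{-8}$ to Eq.~(\ref{memory}). Elsewhere the bracket is
negative. It reaches $-0.85$ at the maximum, where the exponential weight is still $0.034$.
\bibitem{boundary}The integrals are first interchanged below the real axis. As the axis is approached, the
kernel is bounded by a constant times $1+|\zeta^2-R^2|^{-1/2}$. Near the interval $A$ is analytic, so $u$
has at most logarithmic singularities, and dominated convergence applies. At real zeros of $A$, $\phi'$ is
understood as a distribution.
\bibitem{estimate}The interval has $R=0.843$ and the line has slope $-0.504$. Solving
$\phi''+2\phi'=\tilde g'$ gives ${\rm Re}\,\phi'=pe^{-2y}-0.252(1-e^{-2y})$ at a distance $y$ past the
maximum. For the initial slope we take $p=0.15$, the value for the faster rising curve of Eq.~(\ref{MC}).
The semicircle average of $e^{-2y}$ is $e^{-2R}I_1(2R)/R\simeq0.26$, where $I_1$ is a modified Bessel
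function. The average of ${\rm Re}\,\phi'$ is then $-0.15$, and Eq.~(\ref{local}) requires a mean $u$ of
at least $0.15\,\pi R/4\approx0.1$. Finally,
$u(\lambda)=-\int_{-\infty}^\lambda e^{2(s-\lambda)}\,{\rm Im}\,\tilde g(s)\,ds$ implies
$\sup_{s\le\lambda}|{\rm Im}\,\tilde g(s)|\ge2u(\lambda)$.
\bibitem{smooth}Let $w\ge0$ be smooth and supported in $[\alpha,\beta]$, with $\lambda_0<\alpha-1$.
Suppose that $A$ has no zero with $\alpha-1\le x_j\le\beta$ and $0<y_j\le\frac12$. Then
$\int w\,{\rm Re}\,\tilde g'\,d\lambda\ge-K_w\int_{\alpha-1}^{\beta}u\,ds$, where $K_w$ depends only on
$w$. Indeed, by Eq.~(\ref{disc}) only real points $s\in[\alpha-1,\beta]$ can contribute negatively. After
integration by parts, $u(s)$ enters with the factor
$\pi^{-1}{\rm p.v.}\!\int(2w'-w'')(x)\,dx/(x-s)$. This is bounded, and $K_w$ is the supremum of its
modulus.
\end{thebibliography}

\end{document}
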